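# Isotonic subgroup selection and regression for arbitrary designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax theory for multivariate monotone models has been developed mainly for lattices and nearly uniform covariates. We develop it for arbitrary covariate distributions on arbitrary partial orders. The rates are governed by the sizes of antichains in random subsamples of the design. For subgroup selection with Type I error control, one polynomial-time procedure attains the minimax regret for every atomless covariate distribution on $\mathbb R^d$, up to universal constants and logarithmic factors in the sample size. When antichains grow polynomially it attains the exact rate. Our lower bound also closes the multivariate logarithmic gap left by Müller, Reeve, Cannings and Samworth. For isotonic regression, we determine the minimax risk on every finite design up to logarithmic factors. Ordinary isotonic least squares attains it whenever the signal range is at least the noise level.

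## 1. Introduction

Let $\mathcal X$ be a standard Borel space with a Borel partial order $\preceq$, for example $\mathbb R^d$ or a directed acyclic graph. All sets and functions are measurable. We observe independent copies $(X_i,Y_i)$, $i\le n$, with
$$X_i\sim\mu,\qquad Y_i=\eta(X_i)+\xi_i,\qquad \mathbb E(e^{\lambda\xi_i}\mid X_i)\le e^{\lambda^2\sigma^2/2}\quad(\lambda\in\mathbb R).$$
The parameter $\eta$ is an increasing function defined on all of $\mathcal X$.

Fix a threshold $\tau$. A selected set $\hat A$ is *valid* if $\mathbb P(\hat A\subseteq\{\eta\ge\tau\})\ge1-\alpha$. Its *regret* is
$$\operatorname{Reg}(\hat A)=\mathbb E\,\mu(\{\eta\ge\tau\}\setminus\hat A).$$
Throughout, $n\ge2$, $\alpha\le1/4$ and $\ell=\log(2n/\alpha)$. Constants $c,C$ are universal unless stated otherwise. We write ${\downarrow}x=\{y:y\preceq x\}$ and ${\uparrow}x=\{y:y\succeq x\}$, and similarly for sets.

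### 1.1 Previous results

**Selection.** Reeve, Cannings and Samworth [14] studied this problem for smooth $\eta$. The monotone problem is due to Müller, Reeve, Cannings and Samworth [11]; see also the survey [15]. They proved the following.

- For $d=1$, a margin condition determines the minimax regret up to an iterated logarithm.
- For $d\ge2$, a margin condition is not enough: no procedure has nontrivial power uniformly over $\mu$.
- Suppose that balls of radius $r$ centred in $\{\eta\ge\tau\}\cap\operatorname{supp}\mu$ have mass $\asymp r^d$, and that $\eta$ satisfies a pointwise growth condition with exponent $\gamma$. Then the minimax regret lies between constant multiples of $n^{-1/(2\gamma+d)}$ and $(\ell/n)^{1/(2\gamma+d)}$.

This leaves open which designs permit selection, at what rate, and by what method.

**Estimation.** Isotonic least squares is known to be minimax up to logarithms on chains [17], on planar lattices [2], and on cubic lattices and designs with density bounded above and below [6, 7]. Deng and Zhang [3] obtained minimax rates on rectangular lattices. On general graphs they gave upper bounds, without matching lower bounds. Neykov [12] expressed the minimax risk over any convex set through its local entropy. That formula does not evaluate the entropy of a monotone class, or decide whether least squares is optimal for it. Least squares can be suboptimal, even for isotonic regression when the noise is large [13].

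### 1.2 New results

For a finite set $S\subseteq\mathcal X$, let $a_j(S)$ be the largest size of a union of $j$ antichains in $S$. Thus $a_1$ is the *width*. For $m>0$ put
$$A_j(m)=\mathbb E\,a_j(\{X_1,\dots,X_{\lceil m\rceil}\}),\qquad w(m)=A_1(m)/\lceil m\rceil,$$
counting repeated points once. These quantities involve the covariates only.

**Theorem 1.** There is a polynomial-time procedure that uses only $\sigma,\tau,\alpha$, the responses and the order relations among the covariates, and has the following properties. For every $\mathcal X$, $\mu$ and increasing $\eta$, it is valid conditionally on the covariates, and
$$\operatorname{Reg}(\hat A)\le C\inf_{t>0}\Big\{\mu(\tau\le\eta<\tau+t)+w\Big(\frac n\ell\Big(1\wedge\frac{t^2}{\sigma^2}\Big)\Big)\Big\}.$$

The next theorem shows that this bound is optimal for each design separately. Call $\mu$ *continuous* if $h(X_1)$ is atomless for some increasing $h:\mathcal X\to\mathbb R$. Every atomless law on $\mathbb R^d$ is continuous: by Fubini's theorem, $h(x)=a\cdot x$ works for almost every $a\in(0,1)^d$.

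Let $M:(0,\infty)\to[0,1]$ be nondecreasing and eventually equal to $1$. Consider the increasing $\eta$ satisfying the margin condition
$$\mu(\tau\le\eta<\tau+t)\le M(t)\quad\text{for all }t>0,$$
with $N(0,\sigma^2)$ noise. Let $R_n^*(\mu,M)$ be the minimax regret among procedures valid over this class. These procedures may know $\mu$ and $M$. Define
$$\rho(N)=\inf_{t>0}\big\{M(t)+w\big(N(1\wedge t^2/\sigma^2)\big)\big\}.$$

**Theorem 2.** Let $\mu$ be continuous.

(a) For every $M$,
$$c\,\rho\big(n\log(en)\big)\le R_n^*(\mu,M)\le C\,\rho(n/\ell).$$

(b) Suppose that $w(m)\asymp m^{-1/D}$ for $m\ge1$, where $D>1$, and that $M(t)=1\wedge(t/\nu)^{1/\beta}$. Then, with constants independent of $n$ and $\alpha$,
$$R_n^*(\mu,M)\asymp1\wedge(\ell/n)^{1/(2\beta+D)}.$$

In particular, for continuous $\mu$, uniformly consistent selection under a polynomial margin condition is possible exactly when $w(m)\to0$.

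The exponent $D$ need not be the ambient dimension. Every $D>1$ occurs in the plane: place masses $p_i\propto i^{-D/(D-1)}$ on mutually incomparable increasing segments. Then $A_1(m)=\sum_i(1-(1-p_i)^m)\asymp m^{1-1/D}$.

**Corollary 3.** Let $d\ge2$.

(a) Theorem 2(b) applies with $D=d$ to every bounded density on $[0,1]^d$. No lower bound on the density and no pointwise growth condition is needed.

(b) Over the multivariate class of [11], with its parameters fixed, the minimax regret is $\asymp1\wedge(\ell/n)^{1/(2\gamma+d)}$. The factor $\log n$ in their upper bound is therefore necessary.

The same quantities govern estimation. Let $x_1,\dots,x_n$ be any fixed points of any partial order, with repetitions allowed, and let $\mu$ be their empirical distribution. Let $\mathcal M$ be the cone of vectors $(\eta(x_i))_{i\le n}$ with $\eta$ increasing. We observe $Y\sim N(\theta,\sigma^2I_n)$ with $\theta\in\mathcal M\cap[0,V]^n$.

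**Theorem 4.** Let $V\ge\sigma/\sqrt n$ and
$$\Lambda=\max_{j\ge1}A_j\Big(\frac{nV^2}{j^2\sigma^2}\Big).$$
Then
$$\frac{c\,\sigma^2\Lambda}{\log^3n}\le\inf_{\hat\theta}\sup_{\theta\in\mathcal M\cap[0,V]^n}\mathbb E\|\hat\theta-\theta\|_2^2\le C\sigma^2\Lambda\log^3n .$$
If $V\ge\sigma$, the projection of $Y$ onto $\mathcal M$ attains the upper bound. If $V<\sigma$, the projection of $WY$ does, where $W$ is the matrix of Lemma 5 with $k=\lceil\sigma^2/V^2\rceil$.

Thus, for $V\ge\sigma$, **isotonic least squares is minimax up to a factor $C\log^6n$ on every directed acyclic graph**. On a chain of $n$ points, $A_j(m)\asymp j\wedge\lceil m\rceil\wedge n$, which gives the classical cube-root rate.

**Scope.** We do not claim that the logarithms in Theorems 2(a) and 4 are sharp, and numerical constants are not optimised. The upper bounds of [11] are not subsumed: theirs is sharper when $d=1$, and their conditions restrict $\mu$ only near the superlevel set.

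## 2. Two combinatorial lemmas

Clearly $A_j(m)$ is nondecreasing in $m$, and $A_j\le\lceil j/j'\rceil A_{j'}$. Deleting a random sample point shows that $w$ is nonincreasing. Hence, for $s\ge1$ and integers $m'\ge0$, with $A_1(0)=0$,
$$w(m)\le\lceil s\rceil\,w(sm),\qquad A_1(m')\le(1+m'/m)A_1(m).\tag{1}$$

The first lemma provides a substitute for nearest neighbours. On a poset with $n$ elements, a *$k$-kernel* is a matrix $W$ with entries in $[0,1/k]$, all row and column sums at most $1$, and $W_{xy}=0$ unless $y\preceq x$. Its *deficiency* is $\Gamma(W)=n-\sum_{x,y}W_{xy}$. A $k$-kernel has operator norm at most $1$, and
$$\sum_x(Wg)_x\ge\sum_xg_x-\Gamma(W)\qquad\text{for }g\in[0,1]^n.\tag{2}$$

**Lemma 5.** Let $W$ be a $k$-kernel of least deficiency, taking $W=I$ when $k=1$. It can be found by a maximum-flow computation. If $S$ contains each element independently with probability $1/k$, then $\Gamma(W)\le k\,\mathbb E\,a_1(S)$.

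*Proof.* The constraints are those of a bipartite flow. By Dilworth's theorem [4], partition $S$ into $a_1(S)$ chains, using a fixed rule. Put
$$\widetilde W_{xy}=k\,\mathbb P(x,y\in S\text{ and }y\text{ is immediately below }x\text{ in its chain}).$$
Entries are at most $k\cdot k^{-2}$. Row and column sums are at most $k\cdot k^{-1}$. The entries sum to $k\,\mathbb E(|S|-a_1(S))=n-k\,\mathbb E\,a_1(S)$. ∎

The second lemma turns large antichains in a sample into sparse regions of the population. Its proof is in the spirit of the container method of Kleitman and Winston [8]. For increasing $f:\mathcal X\to\{0,\dots,j\}$, let
$$d_f^-(x)=\mu\{y\preceq x:f(y)=f(x)\},\qquad d_f^+(x)=\mu\{y\succeq x:f(y)=f(x)\},$$
$$\Phi_m(f)=\sum_\pm\int\min\{m,1/d_f^\pm\}\,d\mu.$$

**Lemma 6.** For every $\mu$ and all integers $j,m\ge1$, we have $A_j(m)\le C\log(2j)\sup_f\Phi_m(f)$.

*Proof.* Let $I$ be a largest union of $j$ antichains in $\{X_1,\dots,X_m\}$. Let $f(x)$ be the largest size of a chain in $I\cap{\downarrow}x$. Then $f$ is increasing, takes values in $\{0,\dots,j\}$, and satisfies $f(z)<f(x)$ whenever $z\prec x\in I$.

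Say that a set *settles* $x$ if it contains points $z\preceq x\preceq z'$ with $f(z)=f(z')$. Draw an independent sample $Z_1,\dots,Z_m$ from $\mu$. Let $T$ be the set of $i$ such that $\{Z_1,\dots,Z_{i-1}\}$ does not settle $Z_i$. Let $O$ be the set of points that $\{Z_1,\dots,Z_m\}$ does not settle.

Given the $X_i$, a point $x$ is unsettled after $i$ draws with probability at most $\sum_\pm(1-d_f^\pm(x))^i$. Since $m(1-d)^m\le\sum_{i=0}^{m-1}(1-d)^i\le\min(m,1/d)$,
$$\mathbb E|T|\le\mathbb E\,\Phi_m(f),\qquad m\,\mathbb E\,\mu(O)\le\mathbb E\,\Phi_m(f).$$

Now condition on the $Z_i$ instead. The nonempty word $(f(Z_i))_{i\in T}$ determines all the values $f(Z_i)$: process the $Z_i$ in order, and read a new letter only when $Z_i$ is unsettled. So the word determines $O$.

Write $N(B)=\#\{i\le m:X_i\in B\}$. Each fixed $B$ satisfies $\mathbb Ee^{N(B)-2m\mu(B)}\le1$. Summing over all words gives
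$$\mathbb E\exp\{N(O)-2m\mu(O)-|T|\log(2j+2)\}\le\sum_{r\ge1}(j+1)^r(2j+2)^{-r}=1.$$
By Jensen's inequality, $\mathbb EN(O)\le(2+\log(2j+2))\,\mathbb E\,\Phi_m(f)$.

Finally, a set can settle a point $x\in I$ only by containing $x$. So each $x\in I\setminus O$ equals some $Z_i$, and the first such $i$ lies in $T$. Hence $|I|\le N(O)+|T|$. ∎

## 3. The procedure and the proof of Theorem 1

As in [11], we certify a point by averaging responses below it. A kernel alone does not suffice for this, because a small weight on a very negative region can cancel the signal. We learn additional weights from half of the responses, by a linear program.

### 3.1 The procedure

Order $[n]$ by the covariates, breaking exact ties by index. Put $\theta_i=\eta(X_i)-\tau$ and $Z_i=Y_i-\tau=\theta_i+\xi_i$. All choices below are made by fixed measurable rules.

Partition $[n]$ into $v=a_1(\{X_1,\dots,X_n\})$ chains, by bipartite matching [5]. Colour each chain alternately *pilot* and *test*. Let $\pi(y)$ be the element immediately below $y$ in its chain. When $\pi^2(y)$ exists, let $y^+$ be the test element of $\{y,\pi(y)\}$, and let $y^-=\pi(y^+)$, which is a pilot element. Then
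$$y\succeq y^+\succ y^-\succeq\pi^2(y),$$
and both maps $y\mapsto y^\pm$ are at most two-to-one.

For each $k\in\{1,2,4,\dots\}$ with $k\le n$, put $t=t_k=64\sigma\sqrt{\ell/k}$ and do the following.

1. Compute $W$ from Lemma 5. Let row $y$ of $W'$ be row $\pi^2(y)$ of $W$, or zero if $\pi^2(y)$ does not exist. For $g\in\mathbb R^n$ define
$$T^\pm(g)=W\operatorname{diag}\big((g_{y^\pm})_y\big)W',$$
setting undefined diagonal entries to zero.
2. Let $\hat u$ maximise, over increasing $u\in[0,1]^n$,
$$G(u)=\sum_x\Big(\frac t4u_x-e_x(u)\Big),\qquad e_x(u)=\Big(\frac t2u_x-(T^-(Z)u)_x\Big)_+ .$$
This is a linear program that uses only pilot responses.
3. Certify every $x$ with $(T^+(Z)\hat u)_x\ge t/8$.

Output $\hat A$, the union of ${\uparrow}X_x$ over all certified $x$.

### 3.2 Validity

Condition on the covariates. For $u\in[0,1]^n$, we can write $(T^\pm(g)u)_x=\sum_{i\preceq x}c_ig_i$, where $0\le c_i\le2/k$ and $\sum_ic_i\le1$. Hence
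$$(T^\pm(\xi)u)_x\text{ is sub-Gaussian with variance parameter }2\sigma^2/k\text{ for fixed }u.\tag{3}$$

Condition also on the pilot responses, which fixes $\hat u$. If $\theta_x<0$, the statistic in step 3 has nonpositive mean. So $x$ is certified with probability at most $e^{-16\ell}$. There are at most $n^2$ tests, and $n^2e^{-16\ell}\le\alpha$. Since $\{\eta\ge\tau\}$ is an upper set, $\hat A$ is valid.

### 3.3 Power on the sample

Condition on the covariates and fix $k$. Put
$$U=\{x:\theta_x\ge t\},\quad L=\{x:\theta_x<0\},\quad N=n-|U|-|L|,\quad\Gamma=2\Gamma(W)+2v.$$

**Claim.** With probability at least $1-1/n$, all but $C(N+\Gamma)$ points of $U$ are certified.

*Step 1: the noise matrices.* Let $\Xi^\pm=T^\pm(\xi)$. Then $\Xi^\pm=\sum_i\xi_iB_i$, where $B_i$ is the sum of the at most two rank-one matrices $W_{\cdot y}W'_{y\cdot}$ with $y^\pm=i$. Both $W$ and $W'$ are $k$-kernels, so
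$$\Big\|\sum_iB_iB_i^\top\Big\|\le2\Big\|\sum_y\|W'_{y\cdot}\|_2^2\,W_{\cdot y}W_{\cdot y}^\top\Big\|\le\frac2k\|WW^\top\|\le\frac2k.$$
The same bound holds for $\sum_iB_i^\top B_i$.

We use the matrix sub-Gaussian inequality [16, Corollary 3.7, applied to Hermitian dilations]. It states that if both these norms are at most $b$, then $\mathbb P(\|\sum_i\xi_iB_i\|\ge s)\le2ne^{-s^2/(2\sigma^2b)}$. Together with (3), it shows that
$$\|\Xi^\pm\|\le t/16,\qquad\|\Xi^\pm1_U\|_\infty\le t/16,\tag{4}$$
except with probability $8ne^{-4\ell}\le1/n$. Assume (4) from now on.

*Step 2: $1_U$ has a large objective value.* The vector $q=WW'1_U$ lies in $[0,1]^n$ and vanishes off the upper set $U$. Since $\Gamma(W')\le\Gamma(W)+2v$, two applications of (2) give $\sum_{x\in U}(1-q_x)\le\Gamma$.

If $(W'1_U)_y>0$, then $y^-\in U$. Hence $T^-(\theta)1_U\ge tq$, and for $x\in U$,
$$e_x(1_U)\le(t/2+t/16-tq_x)_+\le t(1-q_x).$$
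The $(x,z)$ entry of $T^\pm(g)$ vanishes unless $z\preceq x$, so $e_x(1_U)=0$ for $x\notin U$. Thus
$$G(1_U)\ge\tfrac t4|U|-t\Gamma.\tag{5}$$

*Step 3: weight on $L$ is penalised.* Let $Q$ be any upper set. Since $L$ is a lower set, the same triangular structure gives
$$1_L^\top\Xi^-1_Q=1_{L\cap Q}^\top\,\Xi^-\,1_{L\cap Q}\le\tfrac t{16}|L\cap Q|.$$
Integrating over the superlevel sets of $\hat u$ yields $1_L^\top\Xi^-\hat u\le\frac t{16}\sum_L\hat u_x$. Also $T^-(\theta)\hat u\le0$ on $L$. Therefore $\sum_Le_x(\hat u)\ge\frac{7t}{16}\sum_L\hat u_x$.

Combining this with $G(\hat u)\ge G(1_U)$ and (5),
$$\frac3{16}\sum_L\hat u_x+\frac14\sum_U(1-\hat u_x)+\frac1t\sum_Ue_x(\hat u)\le\frac N4+\Gamma.\tag{6}$$
In particular, $\delta=\hat u-1_U$ satisfies $\|\delta\|_2^2\le\|\delta\|_1\le C(N+\Gamma)$.

*Step 4: from pilot to test.* Since $\theta_{y^+}\ge\theta_{y^-}$, we have $T^+(\theta)\hat u\ge T^-(\theta)\hat u$. Put $r=(\Xi^+-\Xi^-)\delta$, so that $\|r\|_2\le\frac t8\|\delta\|_2$. For $x\in U$, (4) gives
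$$(T^+(Z)\hat u)_x\ge(T^-(Z)\hat u)_x-\tfrac t8-|r_x|\ge\tfrac{3t}8-\tfrac t2|\delta_x|-e_x(\hat u)-|r_x|.$$
So if $x\in U$ is not certified, one of $\frac t2|\delta_x|$, $e_x(\hat u)$ and $|r_x|$ exceeds $t/12$. By (6) and Markov's inequality, there are at most $C(N+\Gamma)$ such points. This proves the claim.

### 3.4 Population regret

We use offset symmetrisation, as in [9]. Let $U_0=\{\eta\ge\tau\}$ and $g=1_{U_0\setminus\hat A}$, and let $(X_i')$ be an independent copy of the covariates. Write
$$g(X_i')-3g(X_i)=2\big(g(X_i')-g(X_i)\big)-\big(g(X_i')+g(X_i)\big).$$
Sum over $i$, replace $\hat A$ by the maximising upper set $Q$, and swap each pair $X_i,X_i'$ at random. With independent random signs $\varepsilon_i$, this gives
$$n\operatorname{Reg}(\hat A)-3\,\mathbb E\sum_ig(X_i)\le2\,\mathbb E\max_Q\sum_i(2\varepsilon_i-1)1\{X_i\in U_0\setminus Q\}.$$

On each of the $v$ chains, $U_0\setminus Q$ is an initial segment of the part of the chain in $U_0$. That chain therefore contributes at most the maximum of a random walk with steps $2\varepsilon_i-1$. Since $\mathbb Ee^{(2\varepsilon_i-1)/2}\le1$, this maximum exceeds $s$ with probability at most $e^{-s/2}$, and so has mean at most $2$. The right side above is thus at most $4\,\mathbb Ev=4nw(n)$.

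The random subset in Lemma 5 is an i.i.d. sample of binomial size with mean $n/k$. By (1), $\mathbb E\Gamma(W)\le2kA_1(n/k)\le4nw(n/k)$. Also $1/n\le w(n)\le w(n/k)$. The claim now gives, for every $k$ used,
$$\operatorname{Reg}(\hat A)\le C\{\mu(\tau\le\eta<\tau+t_k)+w(n/k)\}.$$

Given $t>0$, take the least power of two $k\ge1$ with $t_k\le t$. Then $k\le C\ell/(1\wedge t^2/\sigma^2)$. If $k>n$, the last display still holds, because $w(n/k)=1$. Theorem 1 follows from (1). ∎

## 4. Lower bounds for selection

### 4.1 Thin bands

Let $\mu$ be continuous, with $h$ as in the definition. A *band* is the intersection of an upper set and a lower set. A band $B$ is *$\epsilon$-thin* if $\mu(B\cap{\downarrow}x)\le\epsilon$ for all $x\in B$. Let $\psi(\epsilon)$ be the supremum of the masses of $\epsilon$-thin bands. By intersecting with sets $\{h\le s\}$, we obtain an $\epsilon$-thin band of any prescribed mass $b\in(0,\psi(\epsilon))$.

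**Lemma 7.** We have $\psi(2\epsilon)\le2\psi(\epsilon)$. For integers $m\ge1$,
$$e^{-1}\psi(1/m)\le w(m)\le\frac Cm\int_0^m\psi(1/s)\,ds.\tag{7}$$

*Proof.* For any band $B$, the set $B_\epsilon=\{x\in B:\mu(B\cap{\downarrow}x)\le\epsilon\}$ is an $\epsilon$-thin band, and $B'=B\setminus B_\epsilon$ is a band.

Suppose that $B$ is $2\epsilon$-thin, and take $x\in B'$ and $\delta>0$. Choose $y\in B'\cap{\downarrow}x$ with $h(y)$ so close to the infimum of $h$ on this set that $\mu(B'\cap{\downarrow}y)\le\delta$. Then
$$\mu(B_\epsilon\cap{\downarrow}x)\ge\mu(B_\epsilon\cap{\downarrow}y)\ge\epsilon-\delta.$$
Letting $\delta\to0$ gives $\mu(B'\cap{\downarrow}x)\le\epsilon$. So $B'$ is also $\epsilon$-thin, which proves the first assertion.

Next let $B$ be $(1/m)$-thin. The sample points in $B$ with no other sample point of $B$ below them form an antichain. Its expected size is at least $m\mu(B)(1-1/m)^{m-1}\ge m\mu(B)/e$. This gives the left inequality in (7).

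For the right inequality, let $B$ be a band and $E=\{x\in B:\mu(B\cap{\uparrow}x)\le\epsilon\}$. By Fubini's theorem, $\int_E\mu(E\cap{\downarrow}x)\,d\mu(x)\le\epsilon\mu(E)$. By Markov's inequality, $\mu(E)\le2\mu(E_{2\epsilon})\le4\psi(\epsilon)$.

The two level sets of an increasing $f:\mathcal X\to\{0,1\}$ are bands. Hence $\mu(d_f^\pm\le\epsilon)\le8\psi(\epsilon)$, and $\Phi_m(f)\le16\int_0^m\psi(1/s)\,ds$. Now apply Lemma 6 with $j=1$. ∎

We record two consequences. First, let $q\ge1$. Doubling gives $\psi(1/s)\le(2q/s)\psi(1/q)$ for $1\le s\le q$, and $\psi(1)=1$. Splitting the integral in (7) at $1$ and $q$, with $m=\lceil q\log(eq)\rceil$, gives
$$\psi(1/q)\ge c\,w\big(q\log(eq)\big).\tag{8}$$

Second, suppose that $w(m)\asymp m^{-1/D}$ with $D>1$, and allow constants to depend on this relation. The left inequality in (7) and doubling give $\psi(1/s)\le Cs^{-1/D}$. Splitting the integral at $\delta m$ then gives
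$$c\,m^{-1/D}\le C\delta^{1-1/D}m^{-1/D}+C\psi\big(1/(\delta m)\big).$$
Taking $\delta$ to be a small constant,
$$\psi(\epsilon)\ge c\,\epsilon^{1/D}\qquad(0<\epsilon\le1).\tag{9}$$

### 4.2 Planting null regions

Write $\log_+x=\max(1,\log x)$.

**Lemma 8.** Let $\mu(B)=b>0$. For $x\in B$, let $K_x\subseteq B$ be jointly measurable sets with $x\in K_x$ and $\mu(K_x)\le\epsilon$. For finite $F\subseteq B$, put $K_F=\bigcup_{x\in F}K_x$. Let $\eta_F$ equal $\tau-t$ on $K_F$, equal $\tau+t$ on $B\setminus K_F$, and not depend on $F$ outside $B$. Suppose that
$$n\epsilon\le\frac1{320}\max\Big\{1,\ \frac{\sigma^2}{t^2}\log_+\frac b{\alpha\epsilon}\Big\}.\tag{10}$$
Under $N(0,\sigma^2)$ noise, any procedure valid for all $\eta_F$ has worst-case regret at least $3b/8$ over these functions.

*Proof.* Let $P_F$ be the law of the data under $\eta_F$, and put $J=\log_+(b/(\alpha\epsilon))$. We have
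$$\mathrm{TV}(P_F,P_{F\cup\{x\}})\le n\epsilon,\qquad\mathrm{KL}(P_F,P_{F\cup\{x\}})\le2n\epsilon t^2/\sigma^2.$$

Suppose first that $n\epsilon\le1/320$ or $J\le20$. Then (10) and Pinsker's inequality bound this total variation distance by $1/4$. Hence $P_\emptyset(x\in\hat A)\le\alpha+1/4\le1/2$ for every $x\in B$, and the regret at $\eta_\emptyset$ is at least $b/2$.

Otherwise $J>20$, and the divergence is at most $J/160$. Let $F$ be a Poisson process on $B$ with intensity $\mu/(8\epsilon)$. Independently, draw $x\sim\mu(\cdot\mid B)$. Under $\mathbb P$, draw the data from $P_F$. Under $\mathbb Q$, draw them from $P_{F\cup\{x\}}$. Let
$$E=\{x\in\hat A,\ F\cap\hat A=\emptyset\}.$$

The Mecke formula for Poisson processes and validity give
$$\frac b{8\epsilon}\,\mathbb Q(E)=\mathbb P(\text{exactly one point of }F\text{ lies in }\hat A)\le\alpha.$$
Data processing gives $\mathrm{KL}(\mathbb P,\mathbb Q)\ge\mathbb P(E)\log(1/\mathbb Q(E))-\log2$. Therefore
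$$\mathbb P(E)\le\frac{J/160+\log2}{J-\log8}\le\frac14.$$
By validity again, $\mathbb P(x\in\hat A)\le1/4+\alpha\le1/2$. Also $\mathbb P(x\in K_F)\le\epsilon\,\mathbb E|F|/b\le1/8$. The regret averaged over $F$ is at least $b\,\mathbb P(x\notin\hat A\cup K_F)\ge3b/8$. ∎

### 4.3 Proof of Theorem 2

The upper bounds follow from Theorem 1. In (b), take $t=\nu(\ell/n)^{\beta/(2\beta+D)}$.

For the lower bounds, let $B=U\cap L$ be an $\epsilon$-thin band of mass $b\le M(t)$, where $U$ is upper and $L$ is lower. Take $K_x=B\cap{\downarrow}x$. Put $\eta_F=\tau-t$ off $U$ and $\eta_F=\tau+t'$ on $U\setminus B$, where $t'\ge t$ and $M(t')=1$.

The sets $U\setminus B$ and $U\setminus K_F=U\setminus{\downarrow}F$ are upper sets, so $\eta_F$ is increasing. The mass $\mu(\tau\le\eta_F<\tau+s)$ is zero for $s\le t$ and at most $b$ for $t<s\le t'$. So $\eta_F$ satisfies the margin condition. Lemma 8 therefore shows that
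$$R_n^*(\mu,M)\ge3b/8\quad\text{whenever }b<\psi(\epsilon),\ b\le M(t)\text{ and (10) holds.}\tag{11}$$

**(a)** Put $r=\rho(n\log(en))\le2$ and $w_t=w\big(n\log(en)(1\wedge t^2/\sigma^2)\big)$. Let $t_0=\inf\{t:M(t)\ge r/2\}$.

If $t_0>0$, then $w_{t_0/2}\ge r/2$. By (1), $t=2t_0$ satisfies $M(t)\ge r/2$ and $w_t\ge r/32$. If $t_0=0$, every sufficiently small $t$ satisfies both inequalities.

Set $1/\epsilon=320n(1\wedge t^2/\sigma^2)$, so that (10) holds for every $b$. By (8) and (1), $\psi(\epsilon)\ge cw_t$; this is trivial if $\epsilon\ge1$. Apply (11) with $b$ a small multiple of $r$.

**(b)** Constants may now depend on the fixed parameters. Put $r=1\wedge(\ell/n)^{1/(2\beta+D)}$. Treating $\alpha\le1/n$ and $\alpha>1/n$ separately shows that $\log_+(r^{1-D}/\alpha)\ge c\ell$. Suppose that
$$\epsilon\le C(\delta r)^D,\qquad t\le C(\delta r)^\beta,\qquad b/\epsilon\ge r^{1-D}.\tag{12}$$
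Then $n\epsilon t^2\le C\delta^{2\beta+D}\ell$, so (10) holds when $\delta$ is a sufficiently small constant.

Take $b=\delta r$, $t=\nu b^\beta$ and $\epsilon=C_1b^D$. By (9), $\psi(\epsilon)>b$ if $C_1$ is large. Conditions (12) hold once $\delta$ is small. Now apply (11). ∎

### 4.4 Proof of Corollary 3

**(a)** Let the density be at most $\bar p$, and divide $[0,1]^d$ into $q^d$ half-open cubes. They lie on at most $dq^{d-1}$ diagonals in the direction $(1,\dots,1)$.

Let $B$ be $\epsilon$-thin. On each diagonal, all cubes below the highest one meeting $B$ lie below a single point of $B$. Hence $\psi(\epsilon)\le dq^{d-1}(\epsilon+\bar pq^{-d})$.

Conversely, the cubes with a given index sum form a $\bar pq^{-d}$-thin band, and one such band has mass at least $1/(dq)$. Thus $\psi(\epsilon)\asymp\epsilon^{1/d}$ for $\epsilon\le1$, and (7) gives $w(m)\asymp m^{-1/d}$.

**(b)** The upper bound is in [11]. For the lower bound we use the family in [11, Appendix A.3], which has uniform covariates and Gaussian noise. For each $q$, it provides at least $q^{d-1}/d$ cubes of side $1/q$ with the following property: every assignment of the values $\tau\pm\lambda q^{-\gamma}$ to these cubes, with $\eta$ fixed elsewhere, belongs to their class. Here $\lambda$ is their growth constant.

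Let $B$ be the union of these cubes and $K_x$ the cube containing $x$. Then $b\ge1/(dq)$, $\epsilon=q^{-d}$ and $t=\lambda q^{-\gamma}$. Take $(D,\beta)=(d,\gamma)$ and $q=\lceil1/(\delta r)\rceil$. Conditions (12) hold for small $\delta$, and Lemma 8 gives regret at least $cr$. ∎

## 5. Proof of Theorem 4

Rescale so that $\sigma=1$. Note that $\Lambda\ge1$. Indices inherit the order of their design points.

### 5.1 Lower bound

The maximum defining $\Lambda$ is attained at some $j\le n\wedge V\sqrt n$, because $A_j=A_n$ for $j\ge n$ and $A_j(m)=1$ for $m\le1$. For this $j$, $m=\lceil nV^2/j^2\rceil\le2nV^2/j^2$.

Apply Lemma 6. We may reverse the order if necessary, since $\theta\mapsto V-\theta$ preserves the problem. We obtain an increasing $f$ with values in $\{0,\dots,j\}$ such that the sets $K_z=\{y\in[n]:y\preceq z,\ f(y)=f(z)\}$ satisfy
$$\sum_{z\in[n]}\min\{V^2/j^2,1/|K_z|\}\ge c\Lambda/\log n.$$

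Group the terms by the dyadic size of $|K_z|$. For some $r$, the set $Q=\{z:|K_z|\le r\}$ and the number $\Delta=\min\{V/(j+1),r^{-1/2}\}$ satisfy
$$|Q|\Delta^2\ge c\Lambda/\log^2n.$$
For $y\in Q$, let $G_y=\{z\in Q:y\in K_z\}$, which contains $y$. For some $u\ge1$, at least $c|Q|/\log n$ points $y\in Q$ have $u\le|G_y|<2u$.

Let $F$ contain each point of $Q$ independently with probability $1/(4u)$. Put $K_F=\bigcup_{z\in F}K_z$ and
$$\theta^F_y=\Delta\big(f(y)+1\{y\notin K_F\}\big).$$
Within each level of $f$, the set $K_F$ is a lower set. So $\theta^F\in\mathcal M\cap[0,V]^n$.

Fix $y$ with $u\le|G_y|<2u$, and condition on $F'=F\setminus G_y$. Then $F=F'$ with probability at least $1/2$. For each $z\in G_y$, we have $F=F'\cup\{z\}$ with probability at least $1/(8|G_y|)$.

The vectors $\theta^{F'}$ and $\theta^{F'\cup\{z\}}$ differ by $\Delta$ at $y$. Their Euclidean distance is at most $\Delta\sqrt r\le1$, so the corresponding laws are within $1/2$ in total variation. By Le Cam's two-point bound, the mean squared errors of any estimator at coordinate $y$ under these two vectors sum to at least $\Delta^2/4$.

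Averaging over $z\in G_y$, the Bayes risk at $y$ is at least $\Delta^2/32$. Summing over these $y$ gives $c\Lambda/\log^3n$.

### 5.2 Upper bound

Put $\Delta_0=1\wedge V$ and $k=\lceil\Delta_0^{-2}\rceil$. Let $W$ be given by Lemma 5, with ties broken by index. Thus $W=I$ when $V\ge1$. Let $\hat\theta$ be the projection of $WY$ onto $\mathcal M$, and write
$$WY=\theta+b+\zeta,\qquad b=W\theta-\theta.$$
The vector $\zeta$ is centred Gaussian, with covariance at most $I$ and coordinate variances at most $\Delta_0^2$.

*Step 1: bias.* If $V\ge1$, then $b=0$. Otherwise $0\le W\theta\le\theta$, so (2) gives $\|b\|_2^2\le V\|b\|_1\le V^2\Gamma(W)$.

A Poisson number of uniform draws with mean $2n/k$ includes each index independently, with probability $1-e^{-2/k}\ge1/k$. So Lemma 5 and (1) give $\Gamma(W)\le3kA_1(n/k)$. Hence $\|b\|_2^2\le6\Lambda$.

*Step 2: covering upper sets.* For $B\subseteq[n]$ and $\Delta>0$, draw $m=\lceil n\Delta^2\rceil$ uniform indices. Let $S$ be the set of those lying in $B$. Let $v=v_B(\Delta)$ be the expected width of their design points, and put $H=H_B(\Delta)=C_0v\log n$, with $C_0$ large.

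We claim that there is a family of at most $e^H$ sets which contains, for each upper set $U$, a set $U_\Delta$ with
$$U_\Delta\subseteq U\cap B,\qquad|(U\cap B)\setminus U_\Delta|\le H/\Delta^2.\tag{13}$$

If $|B|\le n/m$, then $v\ge\mathbb P(S\ne\emptyset)\ge m|B|/(2n)$, and the family $\{\emptyset\}$ works.

Otherwise $v\ge1/2$, and we argue by sample compression [10]. With probability at least $1/2$, $S$ has width at most $2v$. There are at most $(n+1)^{4v}$ sets of the form $B\setminus({\uparrow}T\cup{\downarrow}T')$ with $|T|,|T'|\le2v$. The sample misses any given subset of $B$ of size greater than $nH/m$ with probability at most $e^{-H}$. So some realisation of $S$ has width at most $2v$ and meets every set of this form whose size exceeds $nH/m$.

Fix that realisation. Given $U$, let $T$ consist of the minimal points of $S\cap U$ and $T'$ of the maximal points of $S\setminus U$, using one index per design point. Put $U_\Delta=B\cap{\uparrow}T$. The set $B\setminus({\uparrow}T\cup{\downarrow}T')$ misses $S$ and contains $(U\cap B)\setminus U_\Delta$. This proves (13).

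*Step 3: chaining.* From now on $\Delta,\Delta'$ range over the grid $2^{\mathbb Z}\Delta_0$. Define
$$g(B,\Delta)=\mathbb E\max_{U\text{ upper}}\sum_{i\in U\cap B}(4\zeta_i-\Delta).$$
For $\Delta\le\Delta_0$, approximate $U\cap B$ successively by $U_\Delta,U_{2\Delta},\dots,U_{\Delta_0}$, and keep only the penalty $\Delta|U_\Delta|$. There are three kinds of term.

- Each fixed set $E$ has $\mathbb E\exp\{\frac\Delta8\sum_{i\in E}(4\zeta_i-\Delta)\}\le1$. So $U_\Delta$ contributes at most $8H_B(\Delta)/\Delta$.
- The increment $1_{U_{2\Delta'}}-1_{U_{\Delta'}}$ takes at most $e^{2H_B(2\Delta')}$ values, each of squared norm at most $2H_B(2\Delta')/\Delta'^2$. It contributes at most $CH_B(2\Delta')/\Delta'$.
- The remainder contributes at most $4\,\mathbb E\|\zeta\|_\infty H_B(\Delta_0)/\Delta_0^2$.

Therefore
$$g(B,\Delta)\le C\sum_{\Delta\le\Delta'\le\Delta_0}\frac{H_B(\Delta')}{\Delta'}+C\sqrt{\log n}\,\frac{H_B(\Delta_0)}{\Delta_0}.\tag{14}$$
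For $\Delta>\Delta_0$ we use $g(B,\Delta)\le g(B,\Delta_0)$.

*Step 4: level sets.* We reduce the risk to sums over upper sets, an idea also used in [7]. Put $\delta=\hat\theta-\theta$. The projection inequality $\|\delta\|_2^2\le\langle b+\zeta,\delta\rangle$ implies
$$\|\delta\|_2^2\le2\|b\|_2^2+\sum_i(4\zeta_i\delta_i-\delta_i^2).$$
We bound the terms with $\delta_i>0$; the others are handled by reversing signs and order. These terms sum to
$$\int_{\mathbb R}\ \sum_{i:\,\theta_i\le s<\hat\theta_i}\big(4\zeta_i-2(s-\theta_i)\big)\,ds.\tag{15}$$

Let $\Delta_*$ be the least grid value at least $n^{-1/2}$, and $\Delta^*$ the least grid value at least $6\Delta_0\sqrt{\log n}$. Define
$$B_{s,\Delta_*}=\{i:0\le s-\theta_i<\Delta_*\},\qquad B_{s,\Delta}=\{i:\Delta/2\le s-\theta_i<\Delta\}\quad(\Delta_*<\Delta\le\Delta^*).$$

The part of (15) with $s-\theta_i\ge\Delta^*$ has mean at most $\sum_i\mathbb E[4\zeta_i^21\{2\zeta_i>\Delta^*\}]\le C$. Inserting the penalty $\Delta_*$ on $B_{s,\Delta_*}$ costs at most $n\Delta_*^2\le4$. Since $\{\hat\theta>s\}$ is an upper set, the mean of (15) is at most
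$$C+\sum_{\Delta_*\le\Delta\le\Delta^*}\int g(B_{s,\Delta},\Delta)\,ds.\tag{16}$$

*Step 5: summing the widths.* For fixed $s$, the sets $B_{s+l\Delta,\Delta}$, $l\in\mathbb Z$, contain disjoint sets of design points. At most $j=\lfloor V/\Delta\rfloor+2$ of them are nonempty. Choosing one antichain in each gives a union of $j$ antichains. Hence
$$\int v_{B_{s,\Delta}}(\Delta')\,ds=\int_0^\Delta\sum_lv_{B_{s+l\Delta,\Delta}}(\Delta')\,ds\le\Delta A_j(n\Delta'^2).$$

For $\Delta'\le\Delta_0$, put $j'=\lfloor V/\Delta'\rfloor\ge1$. Then $n\Delta'^2\le nV^2/j'^2$, so $A_{j'}(n\Delta'^2)\le\Lambda$. Also $\lceil j/j'\rceil\le C(1\vee\Delta'/\Delta)$. Thus
$$\int H_{B_{s,\Delta}}(\Delta')\,ds\le C(\Delta\vee\Delta')\Lambda\log n.$$

Substitute this into (14). There are at most $C\log n$ grid values in $[\Delta_*,\Delta_0]$, and each contributes at most $C\Lambda\log^2n$ to (16). A grid value in $(\Delta_0,\Delta^*]$ contributes at most $C(\Delta/\Delta_0)\Lambda\log^{3/2}n$, and these contributions sum to at most $C\Lambda\log^2n$. Together with Step 1, this gives $\mathbb E\|\hat\theta-\theta\|_2^2\le C\Lambda\log^3n$. ∎

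Finally, the projection onto $\mathcal M$ is the standard isotonic regression on a graph [1], so both estimators in Theorem 4 are computable in polynomial time.
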